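\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Decay from subdiffusion to fractional waves]{Sharp decay estimates for nonlinear evolution equations, from subdiffusion to fractional waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A33, 35B40, 35R11, 47H05, 47J35.}
\keywords{Caputo derivative, diffusion-wave equations, monotone operators, decay in time, asymptotic profiles.}

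\begin{abstract}
Dipierro, Valdinoci and Vespri proved that a coercivity condition of power $\gamma$ forces the solutions of $\partial_t^\alpha u+\NN[u]=0$ to decay like $t^{-\alpha/\gamma}$ when $\alpha<1$. In Hilbert spaces we extend this estimate to $\alpha<2-2\theta/\pi$, for nonlinear operators whose derivative is sectorial of angle $\theta$. This range is optimal, and for gradients of convex functionals it is the whole interval $(0,2)$. We also find the best asymptotic constant and the limit profile. The data may be large, and the operator may be degenerate or singular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General time-fractional equations of order less than two}
We study the large-time behavior of
\begin{equation}\label{EQ}
\partial_t^\alpha u+\NN[u]=0,
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,2)$ and $\NN$ is a nonlinear operator of elliptic type. Orders below one describe subdiffusion. Orders above one arise in viscoelasticity and interpolate between diffusion and waves.

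Our starting point is Theorem 1.1 of Dipierro, Valdinoci and Vespri \cite{DVV}, which builds on the work of Vergara and Zacher \cite{VZ}. It states that, for $\alpha\in(0,1)$, a smooth nonnegative solution in a bounded domain $\Omega$ with
\begin{equation}\label{SAs}
\|u\|_{L^s(\Omega)}^{s-1+\gamma}\le C\int_\Omega |u|^{s-2}u\,\NN[u]\,dx
\end{equation}
satisfies $\|u(t)\|_{L^s(\Omega)}\le C_\star/(1+t^{\alpha/\gamma})$. This was extended in \cite{AV} to sums of classical and fractional derivatives. For the porous medium equation, two-sided bounds were proved in \cite{BGI}, and Kametaka \cite{Ka} recently identified the limit profile of nonnegative solutions. Exact asymptotics for scalar equations are given in \cite{SZ}, and optimal rates on the real line in \cite{Ig}.

These works concern orders $\alpha\le1$. When $\alpha>1$, solutions oscillate, and the convexity inequalities and comparison principles used there are false. Linear equations can still be treated with Mittag-Leffler functions \cite{Ma, SY}. For related nonlinear Volterra equations there are results on weak solutions and on stability, see e.g. \cite{GLS, Gr, PP}. We do not know of an earlier result giving the rate $t^{-\alpha/\gamma}$ for degenerate or singular operators when $\alpha>1$.
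\medskip

We work in the following framework. Let $\HH$ be a real Hilbert space with norm $\|\cdot\|$, and let $\VV$ be a separable reflexive Banach space, densely and continuously embedded in $\HH$. Thus $\VV\subset\HH\subset\VV^*$, and $\langle\cdot,\cdot\rangle$ denotes both the scalar product and the duality. The operator $\NN:\VV\to\VV^*$ is continuous, with $\NN[0]=0$. We assume the analogue of \eqref{SAs} with $s=2$: for some $\gamma,C_0>0$,
\begin{equation}\label{SA}
\|v\|^{1+\gamma}\le C_0\,\langle\NN[v],v\rangle\qquad\text{for all }v\in\VV.
\end{equation}
We say that $\NN$ \emph{has angle} $\theta\in[0,\pi/2]$ if
\begin{equation}\label{SEC}
2\cos\theta\,\langle\NN'[v]v_1,v_2\rangle\le\langle\NN'[v]v_1,v_1\rangle+\langle\NN'[v]v_2,v_2\rangle .
\end{equation}
No differentiability is required. For each finite-dimensional subspace $W\subset\VV$ and $v_1,v_2\in W$, we read \eqref{SEC} as an inequality between distributions in the variable $v\in W$.

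The substitution $v_1=e$, $v_2=e\cos\theta+e'\sin\theta$ shows that \eqref{SEC} is the usual requirement that the numerical range of the complexified derivative lie in the sector $\{|\arg|\le\theta\}$. In particular, angle $\pi/2$ means that $\NN$ is monotone. Angle $0$ means that $\NN=\EE'$ for a convex functional $\EE\ge0$, which we normalize by $\EE(0)=0$.

The initial data are $u(0)=u_0\in\VV$ and $u'(0)=u_1\in\HH$, with the convention that $u_1:=0$ if $\alpha\le1$. If $\theta=0$, we put $K:=\EE(u_0)^{1/2}$. If $\theta>0$, we always assume that $\NN[u_0]\in\HH$, and we put $K:=\|\NN[u_0]\|$.

Let $g_\beta(t):=t^{\beta-1}/\Gamma(\beta)$ for $t>0$, and let $\ell:=(1+\alpha)/2$. A \emph{solution} of \eqref{EQ} is a continuous function $u:[0,+\infty)\to\HH$ such that:
\begin{itemize}
\item $u\in L^q_{\rm loc}([0,+\infty);\VV)$ and $\NN[u]\in L^{q'}_{\rm loc}([0,+\infty);\VV^*)$ for some $q\in(1,+\infty)$;
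\item $u-u_0$, extended by zero to negative times, belongs to $H^\ell_{\rm loc}(\R;\HH)$;
\item for a.e. $t>0$,
\begin{equation}\label{VOL}
u(t)=u_0+tu_1-\int_0^tg_\alpha(t-t')\,\NN[u(t')]\,dt'.
\end{equation}
\end{itemize}
The decay is described by
$$(\mu,F):=\begin{cases}\big(\alpha,\ u_0/\Gamma(1-\alpha)\big)&\text{if }u_1=0,\\ \big(\alpha-1,\ u_1/\Gamma(2-\alpha)\big)&\text{if }u_1\ne0,\end{cases}\qquad\qquad\kappa:=\frac\mu\gamma,$$
where $F=0$ if $\alpha=1$. Here is the main result.

\begin{theorem}\label{MAIN}
Let $\NN$ satisfy \eqref{SA} and have angle $\theta$, and let
\begin{equation}\label{RANGE}
0<\alpha<2-\frac{2\theta}\pi .
\end{equation}
Then every solution satisfies
$$\|u(t)\|\le\frac{C_\star}{1+t^{\mu/\gamma}}\qquad\text{and}\qquad\limsup_{t\to+\infty}t^{\mu/\gamma}\|u(t)\|\le\big(C_0\|F\|\big)^{1/\gamma},$$
where $C_\star$ depends only on $\alpha$, $\theta$, $\gamma$, $C_0$, $\|u_0\|$, $\|u_1\|$ and $K$.
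\end{theorem}

As in \cite{DVV}, the proof uses \eqref{SA} only for $v=u(t)$. The next result explains the rate: for large times, $u(t)$ almost solves the stationary problem $\NN[v]=t^{-\mu}F$.

\begin{theorem}\label{PROF}
In Theorem \ref{MAIN}, assume also that $\langle\NN[v],v\rangle/\|v\|_\VV\to+\infty$ as $\|v\|_\VV\to+\infty$.
\begin{itemize}
\item[(i)] There are $C,c>0$ and, for each $t\ge1$, an element $v_t\in\VV$ such that
$$t^\kappa\|u(t)-v_t\|+\|t^\mu\NN[v_t]-F\|\le Ct^{-c}.$$
\item[(ii)] If $\NN$ is injective and positively homogeneous of degree $\gamma$, and $\VV\subset\HH$ is compact, then $t^\kappa u(t)\to U$ in $\HH$ as $t\to+\infty$, where $\NN[U]=F$.
\item[(iii)] If $\theta=0$, then $\EE(u(t))\le Ct^{-(1+\gamma)\kappa}$ for $t\ge1$. If moreover $\VV$ is uniformly convex and $\EE(v)=\|v\|_\VV^{1+\gamma}/(1+\gamma)$, then $t^\kappa u(t)\to U$ in $\VV$, where $\NN[U]=F$.
\end{itemize}
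\end{theorem}

In the homogeneous cases, the exponent in Theorem \ref{MAIN} is therefore attained by every solution with $F\ne0$. The asymptotic constant is attained by $\NN[v]=|v|^{\gamma-1}v/C_0$ on $\R$.

Solutions exist under the usual growth conditions. We make no claim about uniqueness.

\begin{theorem}\label{EX}
Let $\NN$ have angle $\theta$, let \eqref{RANGE} hold, and let $\VV\subset\HH$ be compact. Suppose that, for some $q\in(1,+\infty)$ and all $v\in\VV$,
\begin{equation}\label{GRO}
\|v\|_\VV^q\le C\langle\NN[v],v\rangle,\qquad\|\NN[v]\|_{\VV^*}\le C\big(1+\|v\|_\VV^{q-1}\big).
\end{equation}
Then \eqref{EQ} has a solution for all initial data as above.
\end{theorem}

One might hope that the theorem of \cite{DVV} holds for all $\alpha<2$ and all $s$, at least for gradients of convex functionals. This is false: both \eqref{RANGE} and a restriction on $s$ are needed.

\begin{theorem}\label{SHARP}
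Let $\alpha\in(1,2)$ and $u_1=0$.
\begin{itemize}
\item[(i)] For $\theta\in(0,\pi/2)$, the operator $\NN[v]:=e^{i\theta}v$ on $\mathbb C=\R^2$ has angle $\theta$ and satisfies \eqref{SA} with $\gamma=1$. If $\alpha\ge2-2\theta/\pi$ and $u_0\ne0$, the solution does not tend to zero.
\item[(ii)] The Dirichlet operator $\NN[v]:=-(x^2v')'$ on $\Omega=(0,1)$ has angle $0$ and satisfies \eqref{SAs} with $\gamma=1$ for every $s\in(1,+\infty)$. If $s>2$ and $\alpha>2-\frac2\pi\arcsin\left(1-\frac2s\right)$, the solution with any nonnegative, nontrivial $u_0\in C_c^\infty(\Omega)$ is unbounded in $L^s(\Omega)$.
\end{itemize}
\end{theorem}

Part (i) is the classical linear obstruction \cite{Ma}. Theorem \ref{MAIN} says that nonlinear operators have the same threshold. Part (ii) applies to every $\alpha>1$ once $s$ is large.

For $\alpha<1$, the theorem of \cite{DVV} allows $s\ne2$ and nonmonotone operators, and these cases are not contained in ours. In that range our contribution is the sharp asymptotics. We now turn to concrete operators. From here on, $\Omega\subset\R^n$ is a bounded smooth domain, and the Dirichlet data are zero.

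\subsection{The cases of the $p$-Laplacian and of the fractional $p$-Laplacian}
For $\sigma\in(0,1]$, let $W_0^{\sigma,p}(\Omega)$ consist of the functions in $W^{\sigma,p}(\R^n)$ that vanish outside $\Omega$. Its norm is $\|\nabla v\|_{L^p}$ if $\sigma=1$, and the Gagliardo seminorm otherwise. We normalize $(-\Delta)_p^\sigma$ as the derivative of $\frac1p\|v\|^p_{W_0^{\sigma,p}}$, so that $(-\Delta)^1_p=-\Delta_p$. We take $\VV=W_0^{\sigma,p}(\Omega)$ and $\HH=L^2(\Omega)$.

\begin{theorem}\label{PLAP}
Let $\alpha\in(0,2)$ and $p>\max\{1,\frac{2n}{n+2\sigma}\}$. The equation $\partial_t^\alpha u+(-\Delta)^\sigma_pu=0$ has a solution for all initial data, and every solution satisfies
$$t^{\frac\mu{p-1}}u(t)\to U\quad\text{in }W_0^{\sigma,p}(\Omega),\qquad\text{where }(-\Delta)_p^\sigma U=F.$$
In particular, $t^{\frac\mu{p-1}}\|u(t)\|_{L^s(\Omega)}\to\|U\|_{L^s(\Omega)}$ for all $s\in[1,+\infty)$ with $s(n-\sigma p)\le np$.
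\end{theorem}

For $\alpha>1$ and $p\ne2$, we do not know whether larger exponents $s$ are allowed.

\subsection{The cases of the classical and fractional porous medium equations}
We write $u^m:=|u|^{m-1}u$. We take $\VV=L^{m+1}(\Omega)$, and let $\HH$ be the dual of $W_0^{\sigma,2}(\Omega)$.

\begin{theorem}\label{PME}
Let $\alpha\in(0,2)$, $\sigma\in(0,1]$ and $m>\frac{(n-2\sigma)_+}{n+2\sigma}$. The equation $\partial_t^\alpha u+(-\Delta)^\sigma u^m=0$ has a solution for all initial data, and every solution satisfies
$$t^{\mu/m}u(t)\to U\quad\text{in }L^{m+1}(\Omega),\qquad\text{where }(-\Delta)^\sigma U^m=F.$$
\end{theorem}

For $\alpha<1$, $\sigma=1$, $n\ge3$ and sufficiently integrable nonnegative data, this profile was found in \cite{Ka}, for all $m>0$ and in all finite Lebesgue norms. When $\alpha\in(1,2)$ we have $\Gamma(1-\alpha)<0$, so a positive datum released from rest has a \emph{negative} profile.

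\subsection{The case of nonvariational quasilinear operators}
Let $\mathcal A:\Omega\times\R^n\to\R^n$ be measurable in $x$, continuous in $\xi$, and $C^1$ in $\xi\ne0$. Suppose that $\mathcal A(x,0)=0$ and that, for some $0<\Lambda_1\le\Lambda_2$ and all $e\in\R^n$,
$$D_\xi\mathcal A(x,\xi)e\cdot e\ge\Lambda_1|\xi|^{p-2}|e|^2,\qquad|D_\xi\mathcal A(x,\xi)e|\le\Lambda_2|\xi|^{p-2}|e|.$$
We take $\VV=W_0^{1,p}(\Omega)$ and $\HH=L^2(\Omega)$.

\begin{theorem}\label{NONVAR}
Let $p>\max\{1,\frac{2n}{n+2}\}$, $0<\alpha<1+\frac2\pi\arcsin\frac{\Lambda_1}{\Lambda_2}$, and ${\rm div}\,\mathcal A(x,\nabla u_0)\in L^2(\Omega)$. Then $\partial_t^\alpha u={\rm div}\,\mathcal A(x,\nabla u)$ has a solution, and every solution satisfies
$$\|u(t)\|_{L^2(\Omega)}\le\frac C{1+t^{\mu/(p-1)}}.$$
\end{theorem}

The proofs occupy the next section. In the tradition of frequency-domain stability criteria \cite{ZF, GLS}, we test the equation against nonlocal multipliers in time, here of phase about $\pi/2-\theta$. This gives a polynomial growth bound and a local H\"older estimate that is uniform in $\NN$. Averaging the equation over short time intervals then improves the growth bound, step by step, to the sharp decay.

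\section{Proofs}

We write $|\cdot|_r$ for the norm of $H^r(\R;\HH)$, and $\widehat z(\omega):=\int e^{-i\omega t}z(t)\,dt$. Sobolev spaces on intervals carry the quotient norm. The pairing $(\zeta,z):=\int\langle\zeta,z\rangle\,dt$ is used both on $L^{q'}(\VV^*)\times L^q(\VV)$ and on $H^{-r}\times H^r$. By mollification in time, the two meanings agree when both apply.

For $z$ vanishing near $-\infty$, let $D^\alpha z:=(g_{2-\alpha}*z)''$. This operator is causal and has symbol $(i\omega)^\alpha$. Away from the support of $z$, it is the convolution with $g_{-\alpha}$.

For $b\ge0$ and $0\le\Re\lambda\le2b$, set
$$L_b(\lambda):=(\lambda-b)\cos\theta+\sqrt{b^2-(\lambda-b)^2\sin^2\theta}.$$
The radicand has nonnegative real part, and $L_b(0)=0$. For $\theta=0$ we have $L_b(\lambda)=\lambda$. For $\theta>0$ and $y>0$, the subordination formula
$$e^{-y\sqrt\zeta}=\int_0^\infty e^{-\rho\zeta}\,\frac{y\,e^{-y^2/(4\rho)}}{2\sqrt\pi\,\rho^{3/2}}\,d\rho$$
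writes $e^{-yL_b}$ as a positive superposition of two-sided Laplace transforms of Gaussians. Hence $e^{-yL_b(\lambda)}=\int e^{-\lambda x}\,dP_y(x)$ for a probability measure $P_y$ on $\R$. It follows that $\Re L_b(\lambda)\ge L_b(\Re\lambda)\ge0$, the last inequality by concavity on $[0,2b]$. For $r>0$, the probability measure $Q_{b,r}:=\int_0^\infty re^{-ry}P_y\,dy$ thus has Laplace transform $r/(r+L_b)$.

\begin{lemma}\label{MULT}
Let $\NN$ have angle $\theta>0$. Let $v\in\VV$, let $z\in L^q(\R;\VV)$ have compact support, and suppose that $\zeta:=\NN[v+z]-\NN[v]\in L^{q'}(\R;\VV^*)$. Then, for all $b\ge0$ and $r>0$,
$$\int_\R e^{-2bx}\langle\zeta,z-Q_{b,r}*z\rangle\,dx\ge0.$$
\end{lemma}

\begin{proof}
Approximate the pair $(z,\zeta)$ by simple functions with values in its range. We may then suppose that $z$ is bounded and takes values in a finite-dimensional space $W\ni v$. Through the scalar product, $\NN[v+\cdot]-\NN[v]$ defines a continuous map $A:W\to W$. Mollification and addition of constants preserve \eqref{SEC}. So we may suppose that $A$ is smooth, $A(0)=0$, $z\in C_c^\infty(\R;W)$ and $\zeta=A(z)$.

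Put $c:=\cos\theta$, $z_r:=Q_{b,r}*z$, $Z(\cdot,y):=P_y*z_r$ and $\varrho(x,y):=e^{-2bx+2bcy}$. The function $Z$ is bounded. Therefore $A'(Z)$ is bounded and $\|A(Z)\|\le C\|Z\|$. Moreover,
\begin{equation}\label{LINE}
L_b(b+i\omega)=\sqrt{b^2+\omega^2\sin^2\theta}+i\omega c
\end{equation}
has real part larger than $bc$ for $\omega\ne0$. By Plancherel's Theorem, $\varrho^{1/2}Z$ is smooth in $y\ge0$ with values in every $H^j(\R;W)$, and it tends to zero there, with its derivatives, as $y\to+\infty$.

The identity $L_b^2-2c(\lambda-b)L_b+\lambda(\lambda-2b)=0$ translates into
$$(\varrho Z_y)_y+\big(\varrho\,(Z_x+2cZ_y)\big)_x=0.$$
Let $\Psi(y):=\int\varrho\,\langle A(Z),Z_y\rangle\,dx$. Integrating by parts and using \eqref{SEC} with $v_1=Z_x$ and $v_2=-Z_y$, we get
$$\Psi'(y)=\int\varrho\,\Big(\langle A'(Z)Z_y,Z_y\rangle+\langle A'(Z)Z_x,Z_x\rangle+2c\langle A'(Z)Z_x,Z_y\rangle\Big)\,dx\ge0.$$
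Since $\Psi(+\infty)=0$, we have $\Psi(0)\le0$. As $Z_y(\cdot,0)=-r(z-z_r)$, this says that
$$\int e^{-2bx}\langle A(z_r),z-z_r\rangle\,dx\ge0.$$
We conclude by adding $\langle A(z)-A(z_r),z-z_r\rangle\ge0$, a standard device for resolvents, see \cite[Chapter IV]{Br}.
\end{proof}

In the next two lemmas, $\NN$ has angle $\theta$, condition \eqref{RANGE} holds, and $C$ depends only on $\alpha$ and $\theta$. We use neither \eqref{SA} nor $\NN[0]=0$. For $\theta=0$, we only need $\EE$ to be convex and nonnegative.

\begin{lemma}\label{GROW}
For every solution and every $T\ge1$,
$$\|(u-u_0)(T\,\cdot)\|_{H^\ell(-1,1/2)}\le C\,(T\|u_1\|+T^\alpha K).$$
\end{lemma}

\begin{proof}
Replacing $\NN$ by $T^\alpha\NN$ and $u_1$ by $Tu_1$, we reduce to $T=1$. For $x>0$ let
$$z(x):=u(1-e^{-x})-u_0,\qquad\xi(x):=\NN[u(1-e^{-x})],$$
and extend both functions by zero. With $b\ge3$ to be chosen, put
$$w:=e^{-(b-\alpha/2)x}z,\qquad\psi:=e^{-(b+\alpha/2)x}\xi,\qquad\lambda:=b-\frac\alpha2+i\omega.$$
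Then $w\in L^q(\VV)$ and $e^{-bx}\xi\in L^{q'}(\VV^*)$. Also $w\in H^\ell$. Indeed, after a cutoff vanishing for $t\le-1$, this weighted change of variable is bounded on $L^2$ and on $H^2$, and we can interpolate.

We convolve \eqref{VOL} with $g_\lambda$ and evaluate at $t=1$. Since $g_\lambda*g_\alpha=g_{\lambda+\alpha}$, we find
\begin{equation}\label{MEL}
\widehat\psi=\frac{\Gamma(\lambda+\alpha)}{\Gamma(\lambda+2)}\,u_1-\frac{\Gamma(\lambda+\alpha)}{\Gamma(\lambda)}\,\widehat w.
\end{equation}
The two quotients are $O(|\lambda|^{\alpha-2})$ and $O(|\lambda|^\alpha)$. As $\alpha<2$, both terms are Fourier transforms of elements of $H^{1-\ell}$.

If $\theta>0$, we apply Lemma \ref{MULT} to $v=u_0$ and $z\mathbf 1_{\{x<R\}}$, and let $R\to+\infty$. This gives
$$\Re\int\Big\langle\widehat\psi-\frac{\NN[u_0]}{\lambda+\alpha},\ \frac{rL_b(\lambda)}{r+L_b(\lambda)}\,\widehat w\Big\rangle\,d\omega\ge0.$$
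We may let $r\to+\infty$, because $|rL_b/(r+L_b)|\le|L_b|\le C|\lambda|$.

If $\theta=0$, let $E:=\EE(u_0+z)$, so that $0\le E\le K^2+\langle\xi,z\rangle$. Convexity gives, for $h>0$,
$$\int_0^\infty e^{-2bx}\Big\langle\xi,\frac{z-z(\cdot-h)}h\Big\rangle\,dx\ge\int_0^\infty e^{-2bx}\,\frac{E-E(\cdot-h)}h\,dx\ge-K^2.$$
The corresponding multiplier $(1-e^{-\lambda h})/h$ is bounded by $|\lambda|$ and tends to $\lambda=L_b(\lambda)$ as $h\searrow0$.

In both cases, \eqref{MEL} yields
\begin{equation}\label{MEL2}
\int\Re\Big(\frac{\Gamma(\lambda+\alpha)}{\Gamma(\lambda)}\,\overline{L_b(\lambda)}\Big)\|\widehat w\|^2\,d\omega\le C_b\,(\|u_1\|+K)\,|w|_\ell+CK^2.
\end{equation}
It remains to bound this symbol from below. By symmetry we take $\omega\ge0$, and we write $\lambda_0:=b+i\omega=|\lambda_0|e^{i\phi}$. By \eqref{LINE},
$$L_b(\lambda_0)=|\lambda_0|e^{i\phi_1},\qquad\phi_1:=\arcsin(\cos\theta\sin\phi),$$
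and $0\le d\phi_1/d\phi\le1$ on $[0,\pi/2)$. If $\alpha<1$, then $\alpha\phi-\phi_1\in[(\alpha-1)\frac\pi2,\alpha\frac\pi2]$. If $\alpha\ge1$, then $\alpha\phi-\phi_1$ is nondecreasing, so it lies in $[0,(\alpha-1)\frac\pi2+\theta]$. By \eqref{RANGE}, in either case $\cos(\alpha\phi-\phi_1)\ge c_1(\alpha,\theta)>0$.

On the segment from $\lambda$ to $\lambda_0$ we have $|L_b'|\le2$, because the real part of the radicand is at least $|\lambda-b|^2\sin^2\theta$ there. Stirling's formula gives $\Gamma(\lambda+\alpha)/\Gamma(\lambda)=\lambda_0^\alpha(1+O(1/b))$, uniformly in $\omega$. Hence the symbol in \eqref{MEL2} is at least $(c_1-C/b)|\lambda_0|^{1+\alpha}$. Fixing $b$ large, we obtain $|w|_\ell\le C(\|u_1\|+K)$. Returning to the variable $t$ gives the claim.
\end{proof}

If $\theta=0$, let $\beta:=1$. Otherwise, fix $\beta\in(0,1)$ so close to $1$ that $\alpha+\beta>1$ and
\begin{equation}\label{BETA}
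\Big|\frac{\alpha\pi}2-\beta\Big(\frac\pi2-\theta\Big)\Big|<\frac\pi2.
\end{equation}
Both inequalities also hold when $\theta=0$. We set $k:=(\alpha+\beta)/2\in(1/2,\ell]$. It is essential that the next estimate involves only the derivative of the source.

\begin{lemma}\label{LOC}
Let $I:=(-1,1)$ and let $z\in L^2(\R;\HH)$ have compact support. Suppose that $z\in H^\ell(I;\HH)\cap L^q(I;\VV)$, that $\NN[z]\in L^{q'}(I;\VV^*)$, and that $D^\alpha z+\NN[z]=f$ in $I$, with $f\in C^1(\overline I;\HH)$. Then
$$\|z\|_{H^k(-1/2,1/2)}\le CB,\qquad\text{where }B:=|z|_0+\sup_I\|f'\|.$$
\end{lemma}

\begin{proof}
\emph{Step 1: the multiplier.} Let $M$ be the operator with symbol
$$L_0(i\omega)^\beta=|\omega|^\beta e^{i\beta(\pi/2-\theta)\operatorname{sgn}\omega}.$$
For $R\ge1$ we define $M_Ry:=\int(y-y(\cdot-h))\,d\nu_R(h)$, with the finite positive measures
$$\nu_R:=\frac{\sin\pi\beta}\pi\int_0^Rr^{\beta-1}Q_{0,r}\,dr\quad\text{if }\theta>0,\qquad\nu_R:=R\,\delta_{1/R}\quad\text{if }\theta=0.$$
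The symbol of $M_R$ is $\frac{\sin\pi\beta}\pi\int_0^R r^{\beta-1}\frac{L_0(i\omega)}{r+L_0(i\omega)}\,dr$ in the first case and $R(1-e^{-i\omega/R})$ in the second. It is bounded by $C|\omega|^\beta$ and converges pointwise to that of $M$. Furthermore,
\begin{equation}\label{MOM}
\int\min\{1,|h|\}\,d\nu_R(h)\le C.
\end{equation}
This is clear if $\theta=0$. If $\theta>0$, it follows from the symbol bound, since $\beta<1$ and $\min\{1,|h|\}\le C\int_1^\infty(1-\cos\omega h)\,\omega^{-2}\,d\omega$.

For $v\in\VV$ and compactly supported $\tilde z$ with the integrability in Lemma \ref{MULT},
\begin{equation}\label{POS}
\big(\NN[v+\tilde z]-\NN[v],\,M_R\tilde z\big)\ge0.
\end{equation}
For $\theta>0$ this follows from that lemma. For $\theta=0$, let $\Phi:=\EE(v+\cdot)-\EE(v)-\langle\NN[v],\cdot\rangle$. The integrand is then at least $R\,[\Phi(\tilde z(t))-\Phi(\tilde z(t-1/R))]$, which has integral zero.
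\smallskip

\emph{Step 2: localization.} Let $\frac12\le\rho<\rho'\le1$ and $d:=\rho'-\rho$. The sign $\lesssim$ allows a factor $Cd^{-C}$, independent of $R$. We take standard cutoffs $\eta_0$ and $\chi$ as follows: $\eta_0=1$ on $[-\rho,\rho]$, with support in $\{|t|\le\rho+d/4\}$, and $\chi=1$ on $\{|t|\le\rho+3d/4\}$, with support in $(-\rho',\rho')$. Put $\eta:=\eta_0^2$ and $y:=\chi z$. On $\{|t|<\rho+d/2\}$ we have
\begin{equation}\label{XI}
\xi:=\NN[y]=f(0)+G-D^\alpha y,\qquad|G|_1\lesssim B,
\end{equation}
where $G$ is a cutoff of $f-f(0)-D^\alpha(z-y)$.

We apply \eqref{POS} to $\tilde z:=\mathbf 1_{\{\eta>l\}}(y-v)$ and integrate over $l>0$. We obtain $(\xi-\NN[v],\TT(y-v))\ge0$, where
$$\TT y(t):=\int\Big(\eta(t)y(t)-\min\{\eta(t),\eta(t-h)\}\,y(t-h)\Big)\,d\nu_R(h).$$
Next we take $v:=y(t')$ and average in $t'$ against a fixed smooth probability density $\varphi$ supported in $(-\frac12,\frac12)$. This gives
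\begin{equation}\label{S}
(\xi,Sy)\ge0,\qquad Sy:=\TT y-(\TT1)\int\varphi y-\varphi\int\TT y+\varphi y\int\TT1.
\end{equation}
The function $Sy$ vanishes outside the support of $\eta$ and has integral zero. So the constant $f(0)$ does not contribute to \eqref{S}. We also have
$$\TT y=\eta M_Ry+\int\big(\eta-\eta(\cdot-h)\big)_+\,y(\cdot-h)\,d\nu_R(h),$$
and $\|(\eta-\eta(\cdot-h))_+\|_{W^{1,\infty}}\lesssim\min\{1,|h|\}$. By \eqref{MOM}, $\|\TT1\|_{W^{1,\infty}}\lesssim1$ and $\|\int\TT y\|\lesssim|y|_0$. Since $W^{1,\infty}$ functions are multipliers of $H^{\alpha/2}$,
$$|Sy-\eta M_Ry|_{\alpha/2}\lesssim|y|_{\alpha/2},\qquad\text{and so}\qquad|Sy|_{-1}\lesssim|y|_{\alpha/2}.$$
We insert \eqref{XI} into \eqref{S} and let $R\to+\infty$, which is allowed because $y\in H^k$. The result is
\begin{equation}\label{CAC}
(\eta_0D^\alpha y,\eta_0My)\lesssim|y|_{\alpha/2}^2+B^2.
\end{equation}

\emph{Step 3: absorption.} A symbol $P$ that is positively homogeneous of degree $j\in(0,2)$ satisfies
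$$|P(\omega)-P(\omega')|\le C(1+|\omega-\omega'|)^2(1+|\omega'|)^{j-1}.$$
By Young's convolution inequality, its commutator with $\eta_0$ maps $H^r$ to $H^{r+1-j}$ with norm $\lesssim1$. As $\beta\le1$, the four norms
$$|[D^\alpha,\eta_0]y|_{1-\alpha/2},\qquad|\eta_0My|_{\alpha/2-1},\qquad|D^\alpha(\eta_0y)|_{-\alpha/2},\qquad|[M,\eta_0]y|_{\alpha/2}$$
are all $\lesssim|y|_{\alpha/2}$. We may thus replace the left side of \eqref{CAC} by $(D^\alpha(\eta_0y),M(\eta_0y))$. By \eqref{BETA}, this is a positive multiple of $\int|\omega|^{2k}\|\widehat{\eta_0y}\|^2\,d\omega$.

Let $X(\rho):=\|z\|_{H^k(-\rho,\rho)}$. We have shown that $X(\rho)\lesssim|y|_{\alpha/2}+B$. Also $|y|_k\lesssim X(\rho')$, $|y|_0\le B$ and $\alpha/2<k$. Interpolation and Young's inequality give
$$X(\rho)\le\tfrac12X(\rho')+C(\rho'-\rho)^{-C}B.$$
Since $X(1)<+\infty$, the standard iteration \cite[Lemma 6.1]{Gi} yields $X(1/2)\le CB$.
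\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
Constants may now depend on the quantities listed in the theorem. If $u$ is extended by zero, then $D^\alpha u+\NN[u]=f$ in $(0,+\infty)$, with $f:=g_{1-\alpha}u_0+g_{2-\alpha}u_1$. For $t\ge1/2$,
$$\|f(t)-t^{-\mu}F\|+\|f'(t)\|\le Ct^{-\mu-1}.$$
By Lemma \ref{GROW}, the bound
\begin{equation}\label{Ha}
\|u(t)\|\le C(1+t)^{-a}\qquad\text{for all }t\ge0
\end{equation}
holds with $a=-\alpha$. We will raise $a$ to $\kappa$.
\smallskip

\emph{Step 1: the equation on a short interval.} Assume \eqref{Ha} for some $a\in[-\alpha,\kappa]$, and fix $t\ge1$. Set
$$\mu_a:=\min\{\mu,\alpha+a\},\qquad e_a:=\frac{\alpha+a-\mu_a}{1+\alpha},\qquad\delta_a:=\frac{\min\{a_+,1\}}3,\qquad\tau:=\frac{t^{1-e_a}}4.$$
Distinguishing $a\le0$ from $a>0$, one checks that
\begin{equation}\label{EXP}
e_a\ge\delta_a,\qquad\alpha+\min\{a,\tfrac12\}\ge\mu_a+\delta_a,\qquad\tau^{-\alpha}t^{-a}=4^\alpha t^{-\mu_a-e_a}.
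\end{equation}
The function $z(x):=u(t+\tau x)\mathbf 1_{\{|x|\le2\}}$ satisfies $|z|_0\le Ct^{-a}$. In $(-1,1)$ it solves
$$D^\alpha z+\tau^\alpha\NN[z]=\tau^\alpha(t^{-\mu}F+G),$$
where
$$G(x):=f(t+\tau x)-t^{-\mu}F-\int_0^{t-2\tau}g_{-\alpha}(t+\tau x-t')\,u(t')\,dt'.$$
The part of the integral over $t'>t/2$ is $O(\tau^{-\alpha}t^{-a})$, and so is its derivative in $x$. The part over $t'<t/2$ is $O(t^{-\alpha-\min\{a,1/2\}})$, and its derivative gains a factor $\tau/t$. By \eqref{EXP},
$$\|G\|\le Ct^{-\mu_a-\delta_a},\qquad\tau^\alpha\|G'\|\le Ct^{-a}\qquad\text{on }[-1,1].$$
Lemma \ref{LOC}, applied to $\tau^\alpha\NN$, gives $\|z\|_{H^k(-1/2,1/2)}\le Ct^{-a}$.

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi=1$ on $[-\frac14,\frac14]$. Put $y:=\chi z$ and $\Theta:=\chi(4\,\cdot)(G-\tau^{-\alpha}D^\alpha z)$. Then
\begin{equation}\label{TH}
|y|_k\le Ct^{-a},\qquad|\Theta|_{k-\alpha}\le Ct^{-\mu_a-\delta_a},\qquad\NN[y]=t^{-\mu}F+\Theta\quad\text{in }(-\tfrac1{16},\tfrac1{16}).
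\end{equation}
Let $\varphi$ be a smooth probability density supported in $(-1,0)$, and let $\varphi_d:=d^{-1}\varphi(\cdot/d)$ for $0<d\le\frac1{16}$. Since $\frac12<k<\frac32$ and $k-\alpha\ge-\frac\alpha2$, it follows from \eqref{TH} that, for all $v\in\VV$,
\begin{equation}\label{AV}
\begin{gathered}
\vartheta:=\sup_{|x|\le d}\|y(x)-u(t)\|\le Cd^{k-1/2}t^{-a},\\
\Big|\int\varphi_d\,\langle\NN[y]-t^{-\mu}F,\,y-v\rangle\,dx\Big|\le Cd^{-2}t^{-\mu_a-\delta_a}\big(t^{-a}+\|v\|\big).
\end{gathered}
\end{equation}
Taking $v=0$ and using \eqref{SA}, we find
\begin{equation}\label{KEY}
\big(\|u(t)\|-\vartheta\big)_+^{1+\gamma}\le C_0\|F\|\,t^{-\mu}\big(\|u(t)\|+\vartheta\big)+Cd^{-2}t^{-\mu_a-\delta_a-a}.
\end{equation}

\emph{Step 2: all exponents below $\kappa$.} The function $c_a:=\mu_a-\gamma a$ is continuous and positive on $[-\alpha,\kappa)$. Indeed, either $\mu_a=\mu>\gamma a$, or $a<0\le\mu_a$. With $d:=t^{-c_a/4}/16$, the right side of \eqref{KEY} is at most $Ct^{-(1+\gamma)a-c_a/2}$. So \eqref{Ha} holds with $a$ replaced by
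$$a+c_a\min\Big\{\frac{2k-1}8,\frac1{2+2\gamma}\Big\}.$$
Any given $a<\kappa$ is therefore reached in finitely many steps.
\smallskip

\emph{Step 3: the exponent $\kappa$.} Choose
$$\delta:=\delta_{\kappa/2},\qquad\e:=\frac{(2k-1)\delta}{16},\qquad a:=\kappa-\e,\qquad d:=\frac{t^{-\delta/4}}{16}.$$
Then $\e<\delta/8$ and $a\ge\kappa/2$, so $\mu_a=\mu$ and $\delta_a\ge\delta$. For $\|v\|\le Ct^{-\kappa}$, the estimates in \eqref{AV} give
\begin{equation}\label{FIN}
\vartheta\le Ct^{-\kappa-\e},\qquad\Big|\int\varphi_d\,\langle\NN[y]-t^{-\mu}F,\,y-v\rangle\,dx\Big|\le Ct^{-\mu-\kappa-\e}.
\end{equation}
Since $\mu+\kappa=(1+\gamma)\kappa$, inequality \eqref{KEY} shows that $Y:=t^\kappa\|u(t)\|$ satisfies
$$(Y-Ct^{-\e})_+^{1+\gamma}\le C_0\|F\|\,Y+Ct^{-\e}.$$
Hence $Y$ is bounded for $t\ge1$, and $\limsup Y^\gamma\le C_0\|F\|$. Times $t\le1$ are covered by Lemma \ref{GROW}.\hfill$\Box$

\subsection{Proof of Theorem \ref{PROF}}
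(i) A continuous, monotone and coercive map from $\VV$ to $\VV^*$ is onto, by the Browder--Minty Theorem. So there is $v_t\in\VV$ with
$$v_t+t^{\mu-\kappa}\NN[v_t]=u(t)+t^{-\kappa}F.$$
Testing with $v_t$ gives $\|v_t\|\le Ct^{-\kappa}$. Put $w:=t^\kappa(u(t)-v_t)=t^\mu\NN[v_t]-F$. By monotonicity and \eqref{FIN},
$$0\le t^{\mu+\kappa}\int\varphi_d\,\langle\NN[y]-\NN[v_t],\,y-v_t\rangle\,dx\le Ct^{-\e}(1+\|w\|)-\|w\|^2.$$
Thus $\|w\|\le Ct^{-\e/2}$.
\smallskip

(ii) By homogeneity, $\NN[t^\kappa v_t]\to F$ in $\HH$. By coercivity, $t^\kappa v_t$ is bounded in $\VV$. Any weak limit point $U$ satisfies $\langle F-\NN[v],U-v\rangle\ge0$ for all $v\in\VV$, and hence $\NN[U]=F$. Injectivity, compactness and (i) give the claim.
\smallskip

(iii) We extend $\EE$ by $+\infty$ to $\HH$. It is lower semicontinuous there, because $\EE(v)\ge\langle\NN[v/2],v/2\rangle$ makes its sublevel sets weakly compact in $\VV$. Let $J_t(v):=\EE(v)-t^{-\mu}\langle F,v\rangle$. A solution $v^*$ of $\NN[v^*]=t^{-\mu}F$ minimizes $J_t$, and $\|v^*\|\le Ct^{-\kappa}$ by \eqref{SA}.

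We use \eqref{TH} and \eqref{AV} with $a=\kappa$, recalling that now $k=\ell$. Let $j(x):=J_t(y(x))$ and $d_0:=1/32$. By convexity and \eqref{AV},
\begin{equation}\label{J1}
\int\varphi_{d_0}\,j\le J_t(v^*)+Ct^{-\mu-\kappa-\delta_\kappa}.
\end{equation}
For $d<d_0$, the function $\eta(x):=\int_{-\infty}^x(\varphi_{d_0}-\varphi_d)$ is nonnegative and compactly supported in $(-d_0,0)$. We multiply the inequality
$$j(x)-j(x-h)\le\langle\NN[y(x)]-t^{-\mu}F,\,y(x)-y(x-h)\rangle$$
by $\eta(x)/h$, integrate, and let $h\searrow0$. This gives
$$\int\varphi_d\,j-\int\varphi_{d_0}\,j\le(\Theta,\eta y')\le C\,|\Theta|_{\ell-\alpha}\,|\eta y'|_{\ell-1}.$$
Indicator functions of half-lines are bounded multipliers of $H^r$ for $|r|<1/2$, by \cite[Chapter 1, Theorem 11.4]{LM} and duality. The function $\eta$ is a difference of two averages of such indicators, and $|\ell-1|<1/2$. So $|\eta y'|_{\ell-1}\le C|y|_\ell$, uniformly in $d$.

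We let $d\searrow0$. By lower semicontinuity, \eqref{TH} and \eqref{J1},
\begin{equation}\label{J2}
J_t(u(t))\le\min J_t+Ct^{-\mu-\kappa-\delta_\kappa}.
\end{equation}
Since $\min J_t\le0$, the energy bound follows from Theorem \ref{MAIN}.

In the homogeneous case, $J_t(t^{-\kappa}v)=t^{-\mu-\kappa}J_1(v)$. So \eqref{J2} says that $t^\kappa u(t)$ is a minimizing family for $J_1$. It converges weakly in $\VV$ to the unique minimizer $U$, and its norm converges to $\|U\|_\VV$. Uniform convexity gives strong convergence.\hfill$\Box$

\subsection{Proof of Theorem \ref{EX}}
Let $W_j\ni u_0$ be increasing finite-dimensional subspaces with dense union in $\VV$. Let $u_1^j$ be the orthogonal projection of $u_1$ onto $W_j$, and let $A:W_j\to W_j$ be the map induced by $\NN$.

Let $\tilde A_\e$ be a mollification of $A$, and set $A_\e:=\tilde A_\e\circ({\rm Id}+\e\tilde A_\e)^{-1}$. These maps are smooth and globally Lipschitz, and they converge to $A$ locally uniformly. They have angle $\theta$, since
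$$\langle B\zeta,\zeta+\e B\zeta\rangle=\langle B\zeta,\zeta\rangle+\e\|B\zeta\|^2$$
for every matrix $B$ and complex vector $\zeta$. If $\theta=0$, their potentials are the Moreau envelopes of mollifications of $\EE$, which are nonnegative and converge to $\EE$ on $W_j$.

By the contraction principle, \eqref{VOL} with $A_\e$ and $u_1^j$ has a global continuous solution $u_0+z$, and
$$z=t_+u_1^j-g_{1+\alpha}\,A_\e(u_0)-g_\alpha*\big(A_\e(u_0+z)-A_\e(u_0)\big).$$
The first two terms lie in $H^\ell_{\rm loc}(\R)$. Lipschitz maps preserve $H^r_{\rm loc}$ for $r\in[0,1]$, and convolution with $g_\alpha$ gains $\alpha$ derivatives. So $z\in H^\ell_{\rm loc}(\R)$, after one step if $\alpha\ge1$ and after finitely many if $\alpha<1$.

Lemma \ref{GROW} now applies. Letting $\e\searrow0$ along a subsequence, we obtain solutions $u^j=u_0+z^j$ for the map $A$, with $z^j$ bounded in $H^\ell_{\rm loc}(\R;\HH)$ uniformly in $j$. For $0\le\eta\in C_c^\infty(\R)$,
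\begin{equation}\label{GAL}
\int_0^\infty\eta\,\langle\NN[u^j],z^j\rangle\,dt=\int_0^\infty\eta\,g_{2-\alpha}\,\langle u_1,z^j\rangle\,dt-(D^\alpha z^j,\eta z^j).
\end{equation}
The right side is bounded. By \eqref{GRO}, $u^j$ is bounded in $L^q(0,T;\VV)$ and $\NN[u^j]$ in $L^{q'}(0,T;\VV^*)$, for every $T$.

The $u^j$ are equicontinuous in $\HH$, and their averages over any fixed interval are bounded in $\VV$, hence precompact in $\HH$. So a subsequence converges locally uniformly to some $u=u_0+z$. By interpolation, $z^j\to z$ in $H^{\alpha/2}_{\rm loc}$. We may also suppose that $\NN[u^j]$ converges weakly to some $\xi$. Then \eqref{VOL} holds with $\xi$ in place of $\NN[u]$, and hence \eqref{GAL} holds for the pair $(\xi,z)$.

The right side of \eqref{GAL} passes to the limit, and therefore
$$\int_0^\infty\eta\,\langle\NN[u^j],u^j\rangle\,dt\to\int_0^\infty\eta\,\langle\xi,u\rangle\,dt.$$
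By monotonicity, $\int_0^\infty\eta\,\langle\xi-\NN[v],u-v\rangle\,dt\ge0$ for all $v\in L^q_{\rm loc}([0,+\infty);\VV)$. Taking $v=u-hw$, with $w$ arbitrary, and letting $h\searrow0$, we get $\xi=\NN[u]$.\hfill$\Box$

\subsection{Proof of Theorem \ref{SHARP}}
(i) Conditions \eqref{SA} and \eqref{SEC} follow from $\langle\NN[v],v\rangle=|v|^2\cos\theta$ and $|\NN[v]|=|v|$. The solution is $u(t)=E_\alpha(-e^{i\theta}t^\alpha)u_0$, where $E_\alpha$ is the Mittag-Leffler function. For $|\arg\zeta|\le\alpha\pi/2$ and $|\zeta|\to+\infty$,
$$E_\alpha(\zeta)=\alpha^{-1}\exp(\zeta^{1/\alpha})+O(1/|\zeta|),$$
see \cite[Theorem 1.3]{Po}. Since $\pi-\theta\le\alpha\pi/2$, we get $\liminf_{t\to+\infty}|u(t)|\ge|u_0|/\alpha$.
\smallskip

(ii) Here $\HH=L^2(0,1)$, and $\VV$ is the completion of $C_c^\infty(0,1)$ in the norm $\|xv'\|_{L^2}$. Hardy's inequality $\int_0^1w^2\le4\int_0^1x^2|w'|^2$, with $w=|v|^{s/2}$, gives \eqref{SAs}. The operator is self-adjoint and positive. The solution $u(t)=E_\alpha(-t^\alpha\NN)u_0$ is bounded in $L^2$, and its Laplace transform is
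$$\tilde u(\lambda)=\lambda^{\alpha-1}(\lambda^\alpha+\NN)^{-1}u_0,\qquad\Re\lambda>0.$$
To the left of the support of $u_0$, this is a square integrable solution of $(x^2v')'=\lambda^\alpha v$. So it equals
$$c(\lambda)\,x^{-h(\lambda)},\qquad h(\lambda):=\tfrac12-\sqrt{\tfrac14+\lambda^\alpha}.$$
The function $c$ is holomorphic, and it is positive for $\lambda>0$ by the maximum principle. Its zeros are thus isolated.

For $h_0:=(1+i\sqrt{s-1})/s$ we have
$$h_0(h_0-1)=-\frac{\sqrt{s-1}}{s^2}\Big(2\sqrt{s-1}+i(s-2)\Big).$$
The argument of this number has absolute value $\pi-\arcsin(1-2/s)<\alpha\pi/2$. As $\Re h_0<1/2$, it follows that $h_0=h(\lambda_0)$ for some $\lambda_0$ with $\Re\lambda_0>0$. Since $h$ is an open map, there is $\lambda$ near $\lambda_0$ with $\Re h(\lambda)>1/s$ and $c(\lambda)\ne0$. Then $\tilde u(\lambda)\notin L^s(0,1)$, which is impossible if $u$ is bounded in $L^s(0,1)$.\hfill$\Box$

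\subsection{Proof of Theorems \ref{PLAP} and \ref{PME}}
In both cases $\VV$ is uniformly convex, being isometric to a closed subspace of a Lebesgue space with exponent in $(1,+\infty)$. By the Rellich--Kondrachov Theorem and duality, the restrictions on $p$ and $m$ make $\VV\subset\HH$ compact.

The operator is the derivative of $\|v\|_\VV^{1+\gamma}/(1+\gamma)$, with $\gamma=p-1$ and $\gamma=m$ respectively. For the porous medium equation, note that the embedding $\HH\subset\VV^*=L^{(m+1)/m}(\Omega)$ is the inverse $\mathcal G$ of the Dirichlet operator $(-\Delta)^\sigma$. Thus \eqref{EQ} reads $\partial_t^\alpha\mathcal Gu+u^m=0$, and $\NN[U]=F$ reads $U^m=\mathcal GF$.

Since $\langle\NN[v],v\rangle=\|v\|_\VV^{1+\gamma}$ and $\|\NN[v]\|_{\VV^*}=\|v\|_\VV^\gamma$, both \eqref{SA} and \eqref{GRO} hold. We apply Theorems \ref{EX} and \ref{PROF}(iii) with $\theta=0$, and then the Sobolev embedding.\hfill$\Box$

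\subsection{Proof of Theorem \ref{NONVAR}}
Let $\cos\theta:=\Lambda_1/\Lambda_2$. For $B:=D_\xi\mathcal A(x,\xi)$ and $e,e'\in\R^n$,
$$2\cos\theta\,Be\cdot e'\le2\Lambda_1|\xi|^{p-2}|e|\,|e'|\le Be\cdot e+Be'\cdot e'.$$
Since $\mathcal A(x,\cdot)\in W^{1,1}_{\rm loc}$, the inequality between the outer terms is preserved by mollification in $\xi$. Hence, for a.e. fixed $x$, the form $\mathcal A(x,\nabla v(x))\cdot\nabla w(x)$ satisfies \eqref{SEC} in the sense of distributions on any given finite-dimensional subspace. Integrating in $x$, we see that $\NN[v]:=-{\rm div}\,\mathcal A(x,\nabla v)$ has angle $\theta$. The assumption on $\alpha$ is then \eqref{RANGE}.

Integration along rays gives
$$(p-1)\,\mathcal A(x,\xi)\cdot\xi\ge\Lambda_1|\xi|^p,\qquad(p-1)\,|\mathcal A(x,\xi)|\le\Lambda_2|\xi|^{p-1}.$$
So \eqref{GRO} holds with $q=p$, and \eqref{SA} holds with $\gamma=p-1$. The result follows from Theorems \ref{EX} and \ref{MAIN}.\hfill$\Box$

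\begin{thebibliography}{DVV19}

\bibitem[AV19]{AV} E. Affili and E. Valdinoci, \emph{Decay estimates for evolution equations with classical and fractional time-derivatives}, J. Differential Equations 266 (2019), 4027--4060.

\bibitem[BGI]{BGI} M. Bonforte, M. Gualdani and P. Ibarrondo, \emph{Time-fractional porous medium type equations. Sharp time decay and regularization}, preprint.

\bibitem[Bre73]{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[DVV19]{DVV} S. Dipierro, E. Valdinoci and V. Vespri, \emph{Decay estimates for evolutionary equations with fractional time-diffusion}, J. Evol. Equ. 19 (2019), 435--462; arXiv:1707.08278.

\bibitem[Giu03]{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem[Gri94]{Gr} G. Gripenberg, \emph{Weak solutions of hyperbolic-parabolic Volterra equations}, Trans. Amer. Math. Soc. 343 (1994), 675--694.

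\bibitem[GLS90]{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra integral and functional equations}, Cambridge University Press, 1990.

\bibitem[Ign26]{Ig} L. I. Ignat, \emph{Energy methods and optimal decay for time-fractional equations}, arXiv:2611.07185.

\bibitem[Kam26]{Ka} M. Kametaka, \emph{Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods}, arXiv:2611.09858.

\bibitem[LM72]{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications, I}, Springer, 1972.

\bibitem[Mat96]{Ma} D. Matignon, \emph{Stability results for fractional differential equations with applications to control processing}, Computational Engineering in Systems Applications, vol. 2, Lille, 1996, 963--968.

\bibitem[PP00]{PP} H. Petzeltov\'a and J. Pr\"uss, \emph{Global stability of a fractional partial differential equation}, J. Integral Equations Appl. 12 (2000), 323--347.

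\bibitem[Pod99]{Po} I. Podlubny, \emph{Fractional differential equations}, Academic Press, 1999.

\bibitem[SY11]{SY} K. Sakamoto and M. Yamamoto, \emph{Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems}, J. Math. Anal. Appl. 382 (2011), 426--447.

\bibitem[SZ26]{SZ} Z. Shi and H.-C. Zhou, \emph{A weakly singular Volterra integral equation and the fractional Lyapunov asymptotic stability theorem}, arXiv:2611.25694.

\bibitem[VZ15]{VZ} V. Vergara and R. Zacher, \emph{Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods}, SIAM J. Math. Anal. 47 (2015), 210--239.

\bibitem[ZF68]{ZF} G. Zames and P. L. Falb, \emph{Stability conditions for systems with monotone and slope-restricted nonlinearities}, SIAM J. Control 6 (1968), 89--108.

\end{thebibliography}

\end{document}
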